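\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
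\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}[1]{\perp_{#1}}

\begin{document}

\title[Plane curves define all curves]{Plane curves define all curves\\ in geometric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randriambololona and Starchenko proved that the curves of a geometric structure, taken in all arities, eliminate quantifiers. They asked whether, over $\C$, the plane curves alone define fewer sets. We show that they do not. In every geometric expansion of a field, every very ample strongly minimal structure and every strongly minimal divisible group, each curve is defined from plane curves with one existential quantifier, and each set definable from curves is defined from plane curves with two quantifiers. These bounds are optimal for algebraically closed fields. Unlike the arity, the genus cannot be bounded: the complex curves of genus at most $g$ give a strictly increasing chain of structures.
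\end{abstract}

\maketitle

\section{Introduction}

Let $\CM$ be a geometric structure with universe $M$, and let $A\subseteq M$. An \emph{$n$-curve over $A$} is an $A$-definable subset of $M^n$ of dimension at most $1$; a \emph{plane curve} is a $2$-curve. We write $\CC(\CM_A)$ for the structure on $M$ with one predicate for every curve over $A$, and $\CC_n(\CM_A)$ for its reduct to the predicates of arity at most $n$. After naming constants, the main theorem of Randriambololona and Starchenko reads as follows.

\begin{fact}[{\cite[Theorem 3.5]{RS}}]\label{QE}
If $A=\acl(A)$, then $\CC(\CM_A)$ has quantifier elimination.
\end{fact}

Laskowski \cite{La09,La13} obtained a parallel result for the mutually algebraic relations of an arbitrary structure, with parameters from a model. In both results the arity of the basic relations is unbounded. Binary relations are known to be enough when $\acl=\dcl$ \cite[Proposition 4.1]{RS}; see \cite{MRS} for the o-minimal precedent. For the complex field $\overline\C$, it is shown in \cite{RS} that no $\CC_n(\overline\C_\C)$ with $n\geq2$ eliminates quantifiers, and that $\CC_3(\overline\C_\C)$ defines all curves. Question 6.3 of that paper asks whether $\CC_2(\overline\C_\C)$ is a proper reduct of $\CC(\overline\C_\C)$. We know of no earlier answer. The structure $\CC_2(\overline\C_\C)$ is model complete by a general theorem on trivial strongly minimal theories \cite{GHLLM}, but this neither identifies its definable sets nor bounds the number of quantifiers.

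We answer the question negatively, by strengthening Fact \ref{QE} to a normal form that uses only plane curves. Section \ref{kummer} first gives an $(n+1)$-curve which is not a boolean combination of $n$-ary relations. Section \ref{main} contains the main result, Theorem \ref{plane}. When $\CM$ expands a field and $A=\acl(A)$, every $n$-curve over $A$ is a finite union of sets defined by formulas
\begin{equation}\label{star}
\exists y\ \Big(\bigwedge_{i=1}^n R_i(x_i,y)\ \wedge \bigwedge_{1\leq i<j\leq n} S_{ij}(x_i,x_j)\Big),
\end{equation}
where the $R_i$ and $S_{ij}$ are plane curves over $A$ and $y$ is a single variable. Moreover, every $n$-ary relation definable in $\CC(\CM_A)$ can be written in $\CC_2(\CM_A)$ with $\lfloor n/3\rfloor$ existential quantifiers. If $A$ is infinite, it can also be written with just two quantifiers, whatever $n$ is. This applies to algebraically closed fields of any characteristic, with or without a valuation, and to $p$-adic and pseudofinite fields.

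Section \ref{sm} proves the same for strongly minimal structures that are very ample in the sense of Castle and Hasson \cite{CH}, or that expand a divisible group. It also shows that some hypothesis on $\CM$ is necessary. Section \ref{sharp} shows that $A$ cannot be arbitrary and that both counts of quantifiers are optimal. Finally, Section \ref{genus} asks how many complex curves are needed to define all the others. We find that every simple abelian variety must occur in their Jacobians, so that no bound on the genus is possible.

\section{Non-elimination for relations of bounded arity}\label{kummer}

Throughout the paper, $K$ is an algebraically closed field and $\Omega$ is an algebraically closed extension of $K$ of infinite transcendence degree. Since $K\prec\Omega$, an equivalence between formulas of a reduct of $K$ remains true in the corresponding reduct of $\Omega$. We write $\ba\equiv_A\bb$ when two tuples have the same type over $A$.

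Proposition 5.1 of \cite{RS} gives a relation of arity $n+1$, definable from complex curves, that is not a boolean combination of curves of arity at most $n-1$. That proof rests on a parity configuration. Realizing parity by Kummer theory gives the best possible arity, in all characteristics.

\begin{ex}\label{gamma}
Let $n\geq2$, let $\ell$ be a prime different from the characteristic of $K$, and let $\alpha_1,\dots,\alpha_n\in K$ be distinct. The curve $\Gamma_n\subseteq K^{n+1}$ given by
\[
x_1^\ell+\alpha_1=\dots=x_n^\ell+\alpha_n,\qquad x_{n+1}=x_1\cdots x_n
\]
is not a boolean combination of $K$-definable relations each involving at most $n$ of the variables.
\end{ex}

\begin{proof}
Take $t\in\Omega\setminus K$, elements $u_i$ with $u_i^\ell=t-\alpha_i$, and a primitive $\ell$-th root of unity $\zeta$. Put
\[
\bu=(u_1,\dots,u_n,\,u_1\cdots u_n),\qquad \bu'=(u_1,\dots,u_n,\,\zeta u_1\cdots u_n).
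\]
Then $\bu\in\Gamma_n(\Omega)$ and $\bu'\notin\Gamma_n(\Omega)$. The orders of vanishing at the $\alpha_i$ show that the $t-\alpha_i$ are independent modulo $\ell$-th powers in $K(t)^\times$. By Kummer theory, for each $i\leq n$ some automorphism of $\Omega$ over $K(t)$ multiplies $u_i$ by $\zeta$ and fixes the other $u_j$. It sends $\bu$ to a tuple that differs from $\bu'$ only in place $i$. Also, $\bu$ itself differs from $\bu'$ only in place $n+1$. Hence corresponding subtuples of $\bu$ and $\bu'$ of length $n$ have the same type over $K$.
\end{proof}

\section{Reduction to plane curves}\label{main}

From now on $\CM$ is a geometric structure: $\acl$ satisfies exchange in all models of its theory, and $\exists^\infty$ is eliminated. Tuples are taken in a sufficiently saturated and homogeneous elementary extension $\M$, and dimension means $\acl$-dimension. Definability in $\CC(\CM_A)$ or $\CC_2(\CM_A)$ is understood without further parameters. The elements of $A$ are named in these structures, since points are $1$-curves.

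\begin{rem}\label{basic}
A tuple has dimension at most $1$ over $A$ exactly when it lies on a curve over $A$. Its type over $A$ is then implied by the curves over $A$ containing it, because a definable subset of a curve is a curve. By exchange, a tuple has dimension at most $1$ as soon as each pair of its coordinates does.
\end{rem}

\begin{thm}\label{plane}
Let $\CM$ be a geometric structure and $A=\acl(A)\subseteq M$. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $\CM$ expands a field;
\item $A=M$, and $\CM$ is strongly minimal and either is very ample or expands a divisible group.
\end{enumerate}
Then $\CC_2(\CM_A)$ and $\CC(\CM_A)$ have the same definable sets. More precisely:
\begin{enumerate}[\rm (i)]
\item Every curve over $A$ is a finite union of sets of the form \eqref{star}, with $R_i$ and $S_{ij}$ plane curves over $A$.
\item Every $D\subseteq M^n$ definable in $\CC(\CM_A)$ is defined in $\CC_2(\CM_A)$ by an existential formula with at most $\lfloor n/3\rfloor$ quantifiers, and also by a universal formula with at most $\lfloor n/3\rfloor$ quantifiers.
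\item If $A$ is infinite, every such $D$ is defined in $\CC_2(\CM_A)$ by a formula $\exists w\,\forall y\,\theta(\bx,w,y)$, where $w$ and $y$ are single variables and $\theta$ is quantifier-free.
\end{enumerate}
\end{thm}

Hypotheses (a) and (b) are used only through the following weak form of the primitive element theorem.

\begin{defi}\label{sep}
A tuple $\bu=(u_1,\dots,u_n)$ is \emph{tight} over $A$ if $u_i\in\acl(Au_j)$ for all $i,j$.

We say that $\CM$ is \emph{separated over $A$} if the following holds. Let $\bu$ be tight over $A$, and let $V$ be a finite set of realizations of $\tp(\bu/A)$, different from $\bu$ and with coordinates in $\acl(A\bu)$. Then there is a formula $H(\bx,y)$ over $A$, with $y$ a single variable, such that $H(\bu,\M)$ is finite, non-empty, and disjoint from $H(\bv,\M)$ for all $\bv\in V$.
\end{defi}

\begin{lem}\label{field}
If $\CM$ expands a field, then it is separated over every $A$. One can arrange that $H(\bu,\M)$ consists of one element of the subfield generated by $\bu$.
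\end{lem}

\begin{proof}
Write $V=\{\sigma_1\bu,\dots,\sigma_m\bu\}$ with $\sigma_k\in\Aut(\M/A)$. Let $F$ be the subfield generated by $\bu$. Each $F_k=\{z\in F\mid\sigma_kz=z\}$ is a proper subfield of $F$.

A field is never a finite union of proper subfields \cite{BBS}. Indeed, for a finite field one takes a generator of the multiplicative group. In an infinite field every proper subfield has infinite additive index, and by B.~H.~Neumann's lemma a group is not a finite union of subgroups of infinite index.

So some $c\in F$ is moved by every $\sigma_k$. Write $c=f(\bu)/g(\bu)$, where $f$ and $g$ are polynomials with integer coefficients, and let $H(\bx,y)$ be $g(\bx)\neq0\wedge g(\bx)y=f(\bx)$. Then $H(\bu,\M)=\{c\}$ and $H(\sigma_k\bu,\M)=\{\sigma_kc\}$.
\end{proof}

Separation under hypothesis (b) is proved in Propositions \ref{va} and \ref{div}.

Primitive elements also underlie the reduction to arity three in \cite{RS}, which uses a plane model of the curve. To reach arity two, we separate $\bu$ from a larger finite set than its conjugates over one coordinate.

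\begin{lem}\label{key}
Let $\CM$ be separated over $A$. Suppose that $\bu$ is tight over $A$, or that $A=\acl(A)$ and $\dim(\bu/A)\leq1$. Then there is an element $c\in\acl(A\bu)$ such that $\tp(\bu c/A)$ is implied by its restrictions to pairs of variables. If $\CM$ expands a field, $c$ can be taken in the subfield generated by $\bu$.
\end{lem}

\begin{proof}
Suppose first that $\bu=(u_1,\dots,u_n)$ is tight. Let
\[
V=\{\bv\mid \bv\equiv_A\bu,\ \bv\neq\bu,\text{ and }u_1v_j\equiv_Au_1u_j\text{ for some }j\}.
\]
For a given $j$, the condition $u_1v_j\equiv_Au_1u_j$ leaves finitely many values of $v_j$, all in $\acl(Au_1)$. For each value, only finitely many realizations of $\tp(\bu/A)$ have it as $j$-th coordinate, and they are algebraic over $Av_j$, since $\bu$ is algebraic over $Au_j$. So $V$ is finite and its members have coordinates in $\acl(A\bu)$. Take $H$ as in Definition \ref{sep} (as in Lemma \ref{field}, for a field), and pick $c\in H(\bu,\M)$.

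Let $\bb c'$ be a tuple whose pairs have the same types over $A$ as the corresponding pairs of $\bu c$. After applying an automorphism over $A$, we may assume that $b_1=u_1$ and $c'=c$. We show that $\bb=\bu$.

Fix $j$. As $b_jc\equiv_Au_jc$, some $\sigma\in\Aut(\M/Ac)$ sends $u_j$ to $b_j$. Put $\bv=\sigma\bu$. Then $H(\bv,c)$ holds, so $\bv\notin V$. On the other hand $\bv\equiv_A\bu$ and
\[
u_1v_j=b_1b_j\equiv_Au_1u_j.
\]
By the definition of $V$ this forces $\bv=\bu$. Hence $b_j=v_j=u_j$.

Now suppose that $A=\acl(A)$ and $\dim(\bu/A)\leq1$. A coordinate that lies in $A$ is determined by its type. The other coordinates form a tight tuple, to which we apply the first case. If there are none, take $c=u_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
(i) Let $C$ be a curve over $A$, let $\bu\in C(\M)$, and take $c$ from Lemma \ref{key}. The tuple $\bu c$ has dimension at most $1$ over $A$. By the lemma and Remark \ref{basic}, $C(\bx)$ follows from the set of all formulas $R(x_i,y)$ and $S(x_i,x_j)$ true of $\bu c$, where $R$ and $S$ range over the plane curves over $A$. By compactness finitely many suffice, and by intersecting we may keep one for each pair of variables. This yields a formula \eqref{star} which holds of $\bu$ and implies $C(\bx)$. By compactness again, finitely many such formulas cover $C$.

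Since $\exists y$ commutes with disjunction, every curve over $A$ is thus defined in $\CC_2(\CM_A)$ with a single existential quantifier.

\smallskip
(ii) Let $\ba\in D(\M)$. Interalgebraicity over $A$ divides $\{i\mid a_i\notin A\}$ into classes, which we call \emph{blocks} (compare the components of \cite[Section 4]{La13}). Let $\Sigma(\bx)$ consist of
\begin{itemize}
\item the quantifier-free formulas of $\CC_2(\CM_A)$ true of $\ba$;
\item for each block $I$ with $|I|\geq3$, the formulas $C(\bx_I)$, where $C$ is a curve over $A$ containing the subtuple $\ba_I$.
\end{itemize}
Suppose that $\bb$ satisfies $\Sigma$. The unary formulas give $b_i=a_i$ if $a_i\in A$, and $b_i\notin A$ otherwise. The binary formulas show that $\bb$ has the same blocks as $\ba$. By Remark \ref{basic}, $\bb_I\equiv_A\ba_I$ for every block $I$.

Consider an atomic formula of $\CC(\CM_A)$. If its variables meet two blocks, it fails for both $\ba$ and $\bb$. Otherwise, the two subtuples involved have the same type over $A$. So $\ba$ and $\bb$ satisfy the same atomic formulas, and Fact \ref{QE} gives $\bb\in D(\M)$.

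Two uses of compactness now show that $D$ is a finite union of sets $D_1,\dots,D_r$, each defined by a formula
\begin{equation}\label{normal}
\chi(\bx)\wedge C_1(\bx_{I_1})\wedge\dots\wedge C_m(\bx_{I_m}).
\end{equation}
Here $\chi$ is quantifier-free in $\CC_2(\CM_A)$, the $C_k$ are curves over $A$, and the $I_k$ are disjoint and of size at least $3$. In particular $m\leq\lfloor n/3\rfloor$. By (i), each $C_k$ costs one existential quantifier, and the same quantified variables can be used for all of $D_1,\dots,D_r$. Applying this to the complement of $D$ gives the universal formula.

\smallskip
(iii) Let $C$ be a curve over $A$ of arity at least $3$. Let $\widehat C$ be the set of tuples $\bx$ such that each pair $(x_i,x_j)$ lies in the corresponding projection of $C$. Then $\widehat C$ contains $C$ and is quantifier-free definable in $\CC_2(\CM_A)$. It is a curve by Remark \ref{basic}. Applying (i) to $\widehat C\setminus C$, we see that $C$ is defined with a single universal quantifier.

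Since $\forall y$ commutes with conjunction, \eqref{normal} shows that each $D_k$ is defined by a formula $\forall y\,\theta_k(\bx,y)$ with $\theta_k$ quantifier-free in $\CC_2(\CM_A)$. Choose distinct $\alpha_1,\dots,\alpha_r\in A$. Then $D$ is defined by
\[
\exists w\,\forall y\ \bigvee_{k=1}^r\big(w=\alpha_k\wedge\theta_k(\bx,y)\big).\qedhere
\]
\end{proof}

Lemma \ref{key} also has a purely algebraic consequence.

\begin{cor}
Let $F$ and $E$ be field extensions of the algebraically closed field $K$, with $F$ of transcendence degree $1$. Let $\varphi\colon F\to E$ be a map such that $P(a,b)=0$ implies $P(\varphi a,\varphi b)=0$, for all $P\in K[X,Y]$ and $a,b\in F$. Then $\varphi$ is an embedding of fields over $K$.
\end{cor}

\begin{proof}
Place $F$ and $E$ in a common algebraically closed field. Clearly $\varphi$ fixes $K$. If $a\in F\setminus K$ and $\alpha\in K$, the equation $(a-\alpha)b=1$ has a solution $b\in F$, so $\varphi a\neq\alpha$. Thus, for $(a,b)\notin K^2$, the pair $(\varphi a,\varphi b)$ is a point outside $K^2$ on the irreducible curve with generic point $(a,b)$, and is therefore generic too. So $\varphi$ preserves the types of pairs over $K$. By Lemma \ref{key}, with $c\in F$, it preserves the types of all tuples, including $(a,b,a+b)$ and $(a,b,ab)$.
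\end{proof}

\section{Strongly minimal structures}\label{sm}

In this section $\CM$ is strongly minimal. We work in $\M^{\mathrm{eq}}$ and write $a\ind{B}b$ for forking independence over $B$. We use the standard properties of canonical bases, and the fact that every imaginary is interalgebraic over $M$ with a real tuple; see \cite{Pi}.

The following notion is due to Castle and Hasson \cite{CH}, who adapted it from the Zariski geometries of Hrushovski and Zilber. We give one of their equivalent forms. As dimension is definable, it depends only on the theory of $\CM$.

\begin{defi}
$\CM$ is \emph{very ample} if there is a non-empty definable family $(C_t)_{t\in T}$ of one-dimensional subsets of $M^2$ such that $\dim\{t\mid p,p'\in C_t\}\leq\dim T-2$ for all distinct $p,p'\in M^2$.
\end{defi}

\begin{prop}\label{va}
If $\CM$ is very ample, then it is separated over $M$.
\end{prop}

\begin{proof}
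The idea is to imitate the projection of a plane from a generic point onto a line, with the $C_t$ in the role of lines.

We begin by passing to types, as in \cite[Section 3]{CH}. Let $t$ be generic in $T$ over $M$. Choose a one-dimensional type over $\acl(Mt)$ containing $C_t$, and let $e_0$ be its canonical base. For $e\equiv_Me_0$, let $q_e$ be the corresponding stationary type over $Me$. We claim:
\begin{equation}\label{ample}
\text{if $p$ and $p'$ realize $q_e$ and $p'\ind{Mp}e$, then $p'=p$.}
\end{equation}
We may assume that $e=e_0$ and $pp'\ind{Me}t$. Then $p,p'\in C_t$, and $p'\ind{Mp}t$ by transitivity. Hence
\[
\dim(t/Mpp')=\dim(t/Mp)\geq\dim T+1-2,
\]
and very ampleness gives $p=p'$.

Apply \eqref{ample} to two realizations $p,p'$ of $q_e$ that are independent over $Me$. They are distinct, so $p'$ forks with $e$ over $Mp$, and hence $\dim(p'/Mp)=2$. By stationarity, a coordinate of $p$ lying in $\acl(Me)$ would be shared by $p'$. Thus, for every realization $p$ of $q_e$:
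\begin{equation}\label{generic}
\begin{gathered}
\dim(p/M)=2,\qquad e\notin\acl(Mp),\\
\text{and neither coordinate of $p$ lies in $\acl(Me)$.}
\end{gathered}
\end{equation}

A \emph{configuration} is a pair $(B,\bu)$, where $B\supseteq M$ is small and $\bu$ is a real tuple that is tight and of dimension $1$ over $B$. A configuration $(B',\bu')$ \emph{reduces} $(B,\bu)$ if
\begin{itemize}
\item $B\subseteq B'$, $\bu\ind{B}B'$ and $\acl(B'\bu')=\acl(B'\bu)$;
\item every $\sigma\in\Aut(\M/B'\bu')$ with $\sigma\bu\in\acl(B\bu)$ fixes $\bu$.
\end{itemize}
This relation is reflexive. It is also transitive. Suppose in addition that $(B'',\bu'')$ reduces $(B',\bu')$; the first condition for $(B'',\bu'')$ and $(B,\bu)$ follows from transitivity of independence. If $\sigma$ fixes $B''\bu''$ and $\sigma\bu\in\acl(B\bu)$, then $\sigma\bu'\in\acl(B'\sigma\bu)\subseteq\acl(B'\bu')$. So $\sigma$ fixes $\bu'$, and then $\bu$.

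\begin{clm}\label{step}
A configuration $(B,\bu)$ with $|\bu|=n\geq2$ is reduced by some $(B',\bu')$ with $|\bu'|=n-1$.
\end{clm}

\begin{proof}
We first move $(u_1,u_2)$ to a generic point of the plane. Take $s\equiv_Me_0$ with $s\ind{M}B\bu$, and put $B_1=Bs$. There is only one non-algebraic $1$-type over $Ms$, so by \eqref{generic} there is $w$ such that $(u_2,w)$ realizes $q_s$. As $w\in\acl(Msu_2)$, we have
\begin{equation}\label{one}
sw\ind{Mu_2}B\bu.
\end{equation}
By \eqref{generic}, $w\notin\acl(Mu_2)$, so $w\notin\acl(B\bu)$. Therefore $p=(u_1,w)$ has dimension $2$ over $M$. Note that $p\in\acl(B_1\bu)$ and $\dim(p/B_1)=1$.

The generic type of the plane over $M$ is unique, so we can choose $e\equiv_Me_0$ such that $p$ realizes $q_e$ and
\begin{equation}\label{two}
e\ind{Mp}B_1\bu.
\end{equation}
Take a real tuple interalgebraic with $e$ over $M$, and let $\lambda$ be a basis of it over $Mp$. Then $\lambda\in\acl(Me)$ and $e\in\acl(Mp\lambda)$. The tuple $\lambda$ is non-empty by \eqref{generic}, and generic over $B_1\bu$ by \eqref{two}.

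Let $N=\acl(B_1\lambda\bu)$, which contains $e$. Let $(\mu,c)$ realize the non-forking extension of $q_e$ to $N$, and put
\[
B'=B_1\lambda\mu,\qquad \bu'=(c,u_3,\dots,u_n).
\]
By \eqref{generic}, $\mu\notin N$ and $c\in\acl(Me\mu)$. Hence $\bu\ind{B}B'$ and $c\in\acl(B'\bu)$.

Suppose that $c\in\acl(B')$. Then $\tp(\mu c/N)$ does not fork over $B_1\lambda$, so its canonical base $e$ lies in $\acl(B_1\lambda)$. Since $\dim(p/B_1\lambda)=\dim(p/B_1)=1$, the type of $p$ over $\acl(B_1\lambda)$ is a non-forking extension of $q_e$ and does not fork over $B_1$. So $e$, and with it $\lambda$, lies in $\acl(B_1)$, which is absurd. Thus $c\notin\acl(B')$. By exchange, $(B',\bu')$ is a configuration and $\acl(B'\bu')=\acl(B'\bu)$.

Finally, let $\sigma$ fix $B'\bu'$, with $\sigma\bu\in\acl(B\bu)$. By exchange $\acl(B\sigma\bu)=\acl(B\bu)$, so $\sigma N=N$. As $\sigma$ fixes $(\mu,c)$, it preserves $\tp(\mu c/N)$ and therefore fixes $e$. So $\sigma p$ realizes $q_e$ and lies in $\acl(B_1\bu)$. By \eqref{two} and \eqref{ample}, $\sigma p=p$; that is, $\sigma$ fixes $u_1$ and $w$. Now $(\sigma u_2,w)$ realizes $q_s$, and by \eqref{one} it is independent from $s$ over $Mu_2w$. By \eqref{ample} again, $\sigma u_2=u_2$. Hence $\sigma$ fixes $\bu$.
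\end{proof}

Let $\bu$ and $V$ be as in Definition \ref{sep}, with $A=M$. If $\bu$ lies in $M$, then $V$ is empty and the formula $y=x_1$ will do. Otherwise $(M,\bu)$ is a configuration. By iterating Claim \ref{step}, it is reduced by some $(B,c)$ with $c$ a single element. Choose a formula $H(\bx,y;b)$, with $b$ from $B$, such that $H(\bu,y;b)$ isolates $\tp(c/B\bu)$. It has a finite number $k\geq1$ of solutions.

Suppose that $H(\bu,c';b)$ and $H(\bv,c';b)$ both hold, with $\bv\in V$. Then $\bu c'\equiv_B\bu c$, so $(B,c')$ also reduces $(M,\bu)$. Both $\bu$ and $\bv$ are independent from $B$ over $M$, so $\bv\equiv_B\bu$ by stationarity. By isolation, $\bv c'\equiv_B\bu c\equiv_B\bu c'$. Thus an automorphism fixing $Bc'$ sends $\bu$ to $\bv\in\acl(M\bu)$. This gives $\bv=\bu$, a contradiction.

So $b$ satisfies the formula in $z$ which says that $H(\bu,\M;z)$ has exactly $k$ elements and is disjoint from $H(\bv,\M;z)$ for all $\bv\in V$. The type of $b$ over $M\bu V$ does not fork over the model $M$, so it is finitely satisfiable in $M^{\mathrm{eq}}$. We may therefore replace $b$ by a tuple from $M^{\mathrm{eq}}$, which gives a formula over $M$.
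\end{proof}

\begin{prop}\label{div}
If $\CM$ is a strongly minimal expansion of a divisible group, then it is separated over $M$.
\end{prop}

\begin{proof}
Castle and Hasson \cite{CH} prove that such a structure is very ample if it is not locally modular. In that case Proposition \ref{va} applies.

Suppose that $\CM$ is locally modular. The group is abelian, being strongly minimal. By Hrushovski and Pillay \cite{HP}, every $n$-type over $M$ is the generic type of a coset $\ba+G$, where $\ba\in M^n$ and $G$ is a connected $M$-definable subgroup of $\M^n$. Apply this to a tight tuple $\bu$, which as before we may assume is not in $M$. Then $\dim G=1$, and the first projection $G\to\M$ is onto with finite kernel, say of order $m$.

For $y\in\M$ put $f(y)=m\mathbf g$, where $\mathbf g$ is any element of $G$ with first coordinate $y$. This is a well-defined $M$-definable homomorphism $f\colon\M\to G$. The first coordinate of $f(y)$ is $my$, so by divisibility the image of $f$ is infinite. Hence $f$ is onto $G$ and has finite kernel. Take $\bx=\ba+f(y)$ for $H(\bx,y)$.
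\end{proof}

Divisibility cannot be omitted, so Theorem \ref{plane} does not extend to all geometric structures. The next example pulls back the field along a finite map, which is the usual way to destroy very ampleness (see the example attributed to Hrushovski in \cite{CH}).

\begin{ex}
Let $K$ have characteristic $2$ and put $\wp(x)=x^2+x$. Let $\CM=(K;+,P)$, where $P(x,y,z)$ means $\wp(x)\wp(y)=\wp(z)$. In this strongly minimal group, the curve
\[
C=\{(x,y,z)\mid\wp(y)=\wp(x)^3,\ z=x+y\}
\]
is not definable in $\CC_2(\CM_K)$.
\end{ex}

\begin{proof}
The first equation is equivalent to $\exists w\,(P(x,x,w)\wedge P(x,w,y))$, so $C$ is a curve of $\CM$. For each $\F_2$-linear map $\varepsilon\colon\Omega/K\to\F_2$, the map $x\mapsto x+\varepsilon(x+K)$ is an automorphism of $(\Omega;+,P)$ fixing $K$.

Take $t\in\Omega\setminus K$ and $s$ with $\wp(s)=\wp(t)^3$. Applying $\wp$ shows that neither $s$ nor $s+t$ lies in $K$. Let $\pi$ be the permutation of $\Omega$ that adds $1$ on the coset $t+K$ and is the identity elsewhere. Two distinct non-zero vectors over $\F_2$ are linearly independent, so on any two points $\pi$ agrees with one of the automorphisms above. Hence $\pi$ preserves all unary and binary relations definable over $K$ in $(\Omega;+,P)$. But it sends $(t,s,t+s)\in C(\Omega)$ to $(t+1,s,t+s)\notin C(\Omega)$.
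\end{proof}

\section{Parameters and number of quantifiers}\label{sharp}

The hypothesis $A=\acl(A)$ enters the proof of Theorem \ref{plane}(i) only for points having both algebraic and non-algebraic coordinates.

\begin{prop}
Let $\CM$ be a geometric expansion of a field and let $A\subseteq M$ be arbitrary. If every coordinate function is finite-to-one on a curve $C$ over $A$, then $C$ is a finite union of sets of the form \eqref{star}, with $R_i$ and $S_{ij}$ plane curves over $A$.
\end{prop}

\begin{proof}
By uniform finiteness, every point of $C(\M)$ is tight over $A$. So Lemmas \ref{field} and \ref{key} apply, and the proof of Theorem \ref{plane}(i) goes through.
\end{proof}

For instance, take $K=\C$, $\ell=2$ and $\alpha_i=i$ in Example \ref{gamma}. Then $\Gamma_n$ is defined with one quantifier in $\CC_2(\overline\C_\emptyset)$, although it is not quantifier-free definable in $\CC_n(\overline\C_\C)$. For general curves, the algebraic parameters are needed.

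\begin{ex}
The $\emptyset$-definable complex curve $\{(x,y,z)\mid z^2=-1,\ y=x+z\}$ is not definable without parameters in $\CC_2(\overline\C_\emptyset)$.
\end{ex}

\begin{proof}
Let $\pi$ be complex conjugation on the algebraic numbers and the identity on the transcendental ones. If $a$ is algebraic and $t$ is transcendental, then $(a,t)\equiv_\emptyset(\bar a,t)$. So $\pi$ preserves the types of all pairs over $\emptyset$. It sends $(t,t+i,i)$, which lies on the curve, to $(t,t+i,-i)$, which does not.
\end{proof}

We turn to the number of quantifiers. Write $\CC_2(K)$ for the structure of plane curves of the pure field $K$, with parameters from $K$.

\begin{prop}\label{count}
Consider the subsets of $K^n$ definable in $\CC_2(K)$.
\begin{enumerate}[\rm (i)]
\item The least $k$ such that all of them have existential definitions with at most $k$ quantifiers is $\lfloor n/3\rfloor$.
\item The least $k$ such that all of them have definitions with at most $k$ occurrences of quantifiers is $0$ for $n\leq2$, is $1$ for $3\leq n\leq5$, and is $2$ for $n\geq6$.
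\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{plane} gives the upper bounds, and shows that the sets used below are definable in $\CC_2(K)$.

Let $m=\lfloor n/3\rfloor\geq1$. Let $\Gamma=\Gamma_2$, and let $\bu,\bu'$ be the triples from the proof of Example \ref{gamma}. Take realizations $(\bu_j,\bu'_j)$ of $\tp(\bu\bu'/K)$, for $1\leq j\leq m$, independent over $K$. The sets $L_j=\acl(K\bu_j)\setminus K$ are disjoint, and $L_j$ contains all coordinates of $\bu_j$ and $\bu'_j$. Let $W$ be the set of $n$-tuples whose $j$-th triple is $\bu_j$ or $\bu'_j$ for each $j$, and whose remaining coordinates are $0$. To \emph{switch} the $j$-th triple is to replace it by the other choice.

Suppose that $\ba\in W$, that $\bb$ is a tuple from $\Omega$ of length less than $m$, and that $\theta(\ba,\bb)$ holds, where $\theta$ is quantifier-free in $\CC_2(K)$. Some $L_j$ contains no coordinate of $\bb$. Switching the $j$-th triple of $\ba$ then changes the type over $K$ of no pair from $\ba\bb$. For pairs inside the triple, this was shown in Example \ref{gamma}. For a pair with just one entry in the triple, the other entry $z$ is outside $L_j$, and all elements of $L_j$ are transcendental over $K(z)$. So $\theta$ still holds after the switch.

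Exactly one element of $W$ satisfies the formula defining $\Gamma^m\times K^{n-3m}$. By the last paragraph, this set has no existential definition with fewer than $m$ quantifiers. This proves (i), and (ii) for $n\leq5$.

For $n\geq6$, consider the relation
\[
\Gamma(x_1,x_2,x_3)\leftrightarrow\Gamma(x_4,x_5,x_6).
\]
The other variables can be set to $0$, so we may assume that $n=6$ and $m=2$. A formula with one occurrence of a quantifier is a boolean combination of quantifier-free formulas and a single formula $\exists y\,\theta$. The four elements of $W$ satisfy the same quantifier-free formulas. So, if our relation had such a definition, its truth value on $W$ would be a function of that of $\exists y\,\theta$. The relation is not constant on $W$, so $\exists y\,\theta$ holds at some $\ba\in W$. It still holds after one of the two switches. But each switch changes the truth value of the relation, a contradiction.
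\end{proof}

\section{Definability and genus}\label{genus}

Having reduced all complex curves to plane curves, one may hope to go on to the graphs of rational functions, or at least to curves of bounded genus. (Structures generated by unary polynomials are studied by Castle and Tran \cite{CT}.) We show that a divisor class prevents this.

By the \emph{components} of a constructible curve we mean the smooth projective models of the one-dimensional irreducible components of its Zariski closure.

\begin{thm}\label{jac}
Let $\CF$ be a family of complex constructible curves, of any arities. Let $B$ be a simple abelian variety which is not an isogeny factor of the Jacobian of any component of a member of $\CF$. If $X$ is a smooth projective curve whose Jacobian has $B$ as an isogeny factor, then some irreducible plane curve dominated by $X$ is not definable in $(\C;\CF)$, even with parameters.
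\end{thm}

Such an $X$ always exists: take the normalization of an irreducible curve in $B$. So every simple abelian variety occurs in the Jacobians of any family that defines all plane curves.

\begin{proof}
Take $K=\C$. By a function field we mean a subfield $F\subseteq\Omega$ that is finitely generated and of transcendence degree $1$ over $\C$. Let $X_F$ be its smooth projective curve and $J_F$ its Jacobian. For $x,y\in F\setminus\C$, with polar divisors $(x)_\infty$ and $(y)_\infty$ on $X_F$, consider the class of degree zero
\[
\delta_F(x,y)=\frac{[(x)_\infty]}{[F:\C(x)]}-\frac{[(y)_\infty]}{[F:\C(y)]}\ \in\ J_F(\C)\otimes\Q .
\]
If $F'/F$ has degree $d$ and $\rho\colon X_{F'}\to X_F$ is the associated map, then
\begin{equation}\label{funct}
\rho^*\delta_F(x,y)=d\,\delta_{F'}(x,y),\qquad \rho_*\delta_{F'}(x,y)=\delta_F(x,y).
\end{equation}

For $x,y\in\Omega\setminus\C$, write $x\sim y$ if they lie in a common function field $F$ and $h(\delta_F(x,y))=0$ in $B(\C)\otimes\Q$ for every $h\in\Hom(J_F,B)$. Since $\rho^*$ and $\rho_*$ are homomorphisms of abelian varieties, \eqref{funct} shows that this does not depend on $F$. The identity $\delta_F(x,z)=\delta_F(x,y)+\delta_F(y,z)$ then shows that $\sim$ is an equivalence relation. It is invariant under $\Aut(\Omega/\C)$.

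Let $C\in\CF$ and let $\ba\in C(\Omega)$ have a coordinate outside $\C$. Then $F=\C(\ba)$ is the function field of a component of $C$, so $\Hom(J_F,B)=0$. Hence \emph{all coordinates of $\ba$ outside $\C$ are equivalent}.

Now identify the function field of $X$ with some $F\subseteq\Omega$, and take a surjective homomorphism $h\colon J_F\to B$. Choose $\xi\in J_F(\C)$ such that $h(\xi)$ has infinite order, and a divisor class $\eta$ whose degree $d$ is at least twice the genus of $X$. By Riemann--Roch, $\eta+\xi$ and $\eta$ are base point free. So each has two sections without a common zero. Their quotients are functions $x,y\in F\setminus\C$ with $[(x)_\infty]=\eta+\xi$ and $[(y)_\infty]=\eta$. Then $\delta_F(x,y)=\xi/d$, so $x\not\sim y$. Let $Z$ be the plane curve with generic point $(x,y)$ over $\C$. It is dominated by $X$.

Take $\sigma\in\Aut(\Omega/\C)$ such that $x'=\sigma x$ is transcendental over $\C(x)$. The classes of $x$ and $x'$ are disjoint, and $\sigma$ maps the first onto the second. Let $\pi$ be the involution of $\Omega$ equal to $\sigma$ on the class of $x$, to $\sigma^{-1}$ on the class of $x'$, and to the identity elsewhere. On any point of a member of $\CF$, it acts as one of $\sigma$, $\sigma^{-1}$ and the identity. So $\pi$ is an automorphism of $(\Omega;\CF)$ fixing $\C$ pointwise. The element $y$ is in neither of the two classes, so $\pi$ sends $(x,y)$ to the algebraically independent pair $(x',y)$. Thus $\pi$ does not preserve $Z(\Omega)$, and $Z$ is not definable in $(\C;\CF)$.
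\end{proof}

Let $\CG_g$ be the structure on $\C$ with a predicate for each constructible curve, of any arity, whose components have genus at most $g$. Thus $\CG_0$ includes the graphs of all rational functions of one variable.

\begin{cor}
For every $g\geq0$, the structure $\CG_g$ has the same definable sets as its reduct to plane curves, and it is a proper reduct of $\CG_{g+1}$.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{plane}(i) we can take $c\in\C(\bu)$. We may then intersect $R_i$ and $S_{ij}$ with the loci over $\C$ of $(u_i,c)$ and $(u_i,u_j)$. Each locus is a point or a curve with function field contained in $\C(\bu)$. So its genus is at most $g$, by the Riemann--Hurwitz formula. This proves the first assertion.

For the second, apply Theorem \ref{jac} to a curve $X$ of genus $g+1$ whose Jacobian $B$ is simple. For $g=0$ any elliptic curve will do. For $g\geq1$ take $y^2=f(x)$, where $f\in\Q[x]$ has degree $2g+3$ and full symmetric Galois group. By Zarhin \cite{Za}, its Jacobian has endomorphism ring $\mathbb Z$, and so is simple. The resulting plane curve has genus at most $g+1$ and is not definable in $\CG_g$.
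\end{proof}

The proof of Theorem \ref{jac} needs a point of infinite order on a Jacobian, and there is none over the algebraic closure of a finite field.

\begin{question}
Over $\overline{\F}_p$, is every algebraic curve definable from the graphs of the rational functions of one variable?
\end{question}

\end{document}
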